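\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cind}{C_{\mathrm{ind}}}
\newcommand{\ls}{\lambda^{\mathrm s}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Large Deviations Bounds for Consensus+Innovations Distributed Detection with Non-Gaussian Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the error exponent bounds of Bajovi\'c, Jakoveti\'c, Moura, Xavier, and Sinopoli for consensus+innovations detection over random networks with generic observations. The original proof partitions the sample space by the last time a product of random matrices is close to consensus, and it needs the exponential tail of that time. Our proof looks at a single averaging step. It applies H\"older's inequality to the average of the decision variables over one extremal set of sensors. We recover the bounds, their closed forms, the connectivity threshold for asymptotic optimality, and the extension to non-identical sensors, all under the original assumptions. The same argument finds the exact growth rate of the largest of the sensors' moment generating functions, which gives a lower optimality threshold on clustered networks.
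\end{abstract}

\noindent\textbf{Keywords:} Consensus+innovations, distributed detection, error exponent, Chernoff information, random network, large deviations.

\section{Introduction}

Consider $N$ sensors that must choose between two hypotheses while communicating over links that go on and off at random. In consensus+innovations detection, each sensor stores one number, mixes into it the log-likelihood ratio of every new observation, and averages the result with the neighbors it can currently reach. Bajovi\'c, Jakoveti\'c, Moura, Xavier, and Sinopoli~\cite{source} bounded the error exponents of this detector for generic observations. Their bounds are governed by the function
\[
\max\{N\Lambda_0(\lambda),\ \Lambda_0(N\lambda)-|\log r|\},
\]
where $\Lambda_0$ is the log-moment generating function of one log-likelihood ratio and $|\log r|$ measures the connectivity of the network. The bounds imply that, once $|\log r|$ passes a threshold, every sensor has the error exponent of the best centralized detector.

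This paper gives a simpler proof of these results. We follow the averages of the decision variables over all sets $S$ of sensors. In one step, either no link leaves $S$ and the average over $S$ is preserved, or some link does and the new average contains a fixed fraction of the average over a strictly larger set. Take a largest set whose average has the fastest growing moment generating function. By H\"older's inequality, the second alternative cannot sustain this growth, so the first must. If this set is the whole network, we obtain the first term of the maximum above. Otherwise, we obtain the second.

\mypar{Brief review of the literature}
The algorithm is the running consensus detector of~\cite{braca}. Reference~\cite{gaussian} analyzes its large deviations over random networks for Gaussian observations, and~\cite{source} treats generic observations. Reference~\cite{rate} proves that the limit defining $|\log r|$ exists, does not depend on the accuracy used to define it, and is determined by the most likely way to disconnect the network. Reference~\cite{directed} allows directed networks. For general random weights, it places the rate function between those of an isolated sensor and of a fusion center. The closest later work is~\cite{inaccuracy}. It extends the bound of~\cite{source} to vector observations, again in terms of the tail of the matrix products, and gives bounds in the opposite direction from events that isolate a group of sensors. For fixed networks, \cite{limit} studies the losses that the error exponent does not capture.

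We distinguish our argument from that of~\cite{source} by what it does without. The proof in~\cite{source} uses an exponential tail bound for matrix products, a monotonicity lemma for these products, a partition of the sample space into $k+1$ events, a perturbed log-moment generating function, and two auxiliary limits $\epsilon,\delta\to0$. Its tail bound must hold at the same rate for all small $\epsilon$, a fact proved separately in~\cite{rate}. We need none of these. The only property of $r$ that we use is that no proper set of sensors is isolated, in one step, with probability above $r$.

Several ingredients are borrowed. The exponential Markov inequality, and the bound on a convex function by its values at the corners of the simplex, are used as in~\cite{source}. The property of $r$ just mentioned is the easy half of the main result of~\cite{rate}. The easy half of our Lemma~\ref{lem-growth} rests on isolating a group of sensors, as in~\cite{inaccuracy}. Following a Markov chain through uniform distributions on sets is familiar from the evolving sets of Morris and Peres~\cite{evolving}, although we use no result on them. We have not found the extremal set argument, or the exact formula of Lemma~\ref{lem-growth}, in earlier work.

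\mypar{Paper outline}
Section~\ref{sec-problem} sets up the model. Section~\ref{sec-main} states and proves the main results. Section~\ref{sec-examples} gives an example where the proof yields more than the original theorem. Section~\ref{sec-nonid} covers non-identical sensors, and Section~\ref{sec-conclusion} concludes.

\mypar{Notation}
The set of sensors is $V=\{1,\ldots,N\}$, with $N\ge2$. The letters $S$ and $T$ denote nonempty subsets of $V$. Probability vectors on $V$ are rows, $u_S$ is the uniform probability vector on $S$, and $e_i=u_{\{i\}}$. All entries of the $N\times N$ matrix $J$ equal $1/N$, and $\|\cdot\|$ is the spectral norm. We set $\log0=-\infty$.

\section{Problem formulation}
\label{sec-problem}

This section recalls the model of~\cite{source} and collects the elementary facts that the proofs use.

\subsection{Sensor observations model}

Sensor $i$ observes $Y_i(t)$ at times $t=1,2,\ldots$

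\begin{assumption}
\label{ass-obs}
Under hypothesis $H_l$, $l=0,1$, the $Y_i(t)$ are independent and identically distributed (i.i.d.) over $i$ and $t$, with law $\nu_l$. The laws $\nu_0$ and $\nu_1$ are distinct and mutually absolutely continuous. The priors $\pi_0,\pi_1$ lie in $(0,1)$.
\end{assumption}

Write $L_i(t)=\log\frac{d\nu_1}{d\nu_0}(Y_i(t))$, and let $L(t)$ be the column vector of the $L_i(t)$.

\subsection{Log-moment generating function (LMGF) and centralized detection}

For $l=0,1$, define
\[
\Lambda_l(\lambda)=\log\E\big[e^{\lambda L_1(1)}\mid H_l\big],\qquad
I_l(z)=\sup_{\lambda\in\mathbb R}\{\lambda z-\Lambda_l(\lambda)\},\qquad
\gamma_l=\E[L_1(1)\mid H_l].
\]

\begin{assumption}
\label{ass-finite}
The function $\Lambda_0$ is finite on $\mathbb R$.
\end{assumption}

A change of measure gives $\Lambda_1(\lambda)=\Lambda_0(\lambda+1)$, so $\Lambda_0(0)=\Lambda_0(1)=0$. Being a finite LMGF, $\Lambda_0$ is real analytic. Also $\Lambda_0''>0$, since $\Lambda_0''$ is the variance of the nonconstant variable $L_1(1)$ under a tilted law. Hence
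\[
\gamma_0=\Lambda_0'(0)<0<\Lambda_0'(1)=\gamma_1,
\]
and $\Lambda_0$ has a unique minimizer $\lambda^\bullet\in(0,1)$. The Chernoff information of one sensor is $\Cind=-\Lambda_0(\lambda^\bullet)$.

We quote one classical result. It is used only to say that no detector has an exponent above $N\Cind$, and it plays no part in Theorem~\ref{thm-main}.

\begin{lemma}[Chernoff; {\cite[Corollary 3.4.6]{DZ}}]
\label{lem-chernoff}
Consider testing between two distinct, mutually absolutely continuous laws from $k$ i.i.d.\ samples, with fixed priors in $(0,1)$. Let $\Lambda$ be the LMGF under $H_0$ of the log-likelihood ratio of one sample, and suppose that it is finite. Then the smallest Bayes error probability over all tests is $\exp\big(k\min_{[0,1]}\Lambda+o(k)\big)$.
\end{lemma}

\subsection{Distributed detection algorithm}

The column vector $x(k)$ of decision variables starts at $x(0)=0$ and evolves as
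\begin{equation}
\label{eq-alg}
x(k)=W(k)\Big(\frac{k-1}{k}\,x(k-1)+\frac1k\,L(k)\Big),\qquad k\ge1.
\end{equation}
Sensor $i$ decides $H_1$ when $x_i(k)\ge\gamma$, and $H_0$ otherwise. Its false alarm, miss, and Bayes error probabilities are
\[
\alpha_i(k,\gamma)=\Prob(x_i(k)\ge\gamma\mid H_0),\quad
\beta_i(k,\gamma)=\Prob(x_i(k)<\gamma\mid H_1),\quad
P_{\mathrm e,i}=\pi_0\alpha_i+\pi_1\beta_i .
\]

\mypar{Network model}
We write $W$ for a matrix with the law of $W(1)$.

\begin{assumption}
\label{ass-net}
The matrices $W(k)$ are i.i.d., symmetric, stochastic, and independent of the hypothesis and the observations. For some $\eta\in(0,1)$, all their diagonal entries and all their nonzero entries are at least $\eta$.
\end{assumption}

\mypar{Network connectivity}
Fix $\epsilon\in(0,1)$. As in~\cite{source}, define $r\in[0,1]$ by
\begin{equation}
\label{eq-r}
|\log r|=\lim_{k\to\infty}-\frac1k\log\Prob\big(\|W(k)\cdots W(1)-J\|>\epsilon\big).
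\end{equation}
We do not rely on the existence of this limit or on its independence of $\epsilon$. Our proofs work for any one $\epsilon$, with the limit replaced by the upper limit.

Say that $W$ \emph{isolates} $S$ if $W_{ij}=0$ for all $i\in S$ and $j\notin S$. Let $r_S$ be the probability of this event. In particular, $r_V=1$. The next lemma is all that we need to know about the network.

\begin{lemma}
\label{lem-step}
Let Assumption~\ref{ass-net} hold.
\begin{enumerate}
\item[(a)] If $W$ isolates $S$, then $u_SW=u_S$.
\item[(b)] Otherwise, $u_SW=\eta u_T+(1-\eta)q$ for some set $T\supsetneq S$ and some probability vector $q$.
\item[(c)] If $S\ne V$, then $r_S\le r$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The $j$-th entry of $u_SW$ is $|S|^{-1}\sum_{i\in S}W_{ij}$.

(a) The sum is $0$ for $j\notin S$. For $j\in S$, it is the whole $j$-th column sum, which is $1$ by symmetry.

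(b) Let $T$ be the support of $u_SW$. It contains $S$, because the diagonal is positive, and it differs from $S$, because $S$ is not isolated. Each entry on $T$ is at least $\eta/|S|\ge\eta/|T|$. So $u_SW-\eta u_T$ is nonnegative and sums to $1-\eta$.

(c) With probability $r_S^k$, all of $W(1),\ldots,W(k)$ isolate $S$. By (a), the matrix $W(k)\cdots W(1)-J$ then fixes the nonzero row vector $u_S-u_V$, so its norm is at least $1$. The probability in~\eqref{eq-r} is therefore at least $r_S^k$.
\end{IEEEproof}

\section{Main results: Error exponents for distributed detection}
\label{sec-main}

Subsection~\ref{sub-statement} states Theorem~5 and Corollary~6 of~\cite{source}, and Subsection~\ref{sub-proofs} proves them.

\subsection{Statement of main results}
\label{sub-statement}

For $l=0,1$, put
\[
\Phi_l(\lambda)=\max\{N\Lambda_l(\lambda),\ \Lambda_l(N\lambda)-|\log r|\},\qquad
\Delta_l(\lambda)=\Lambda_l(N\lambda)-|\log r|-N\Lambda_l(\lambda).
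\]
Let $\ls_0$ be the zero of $\Delta_0$ in $[0,\infty)$ and $\ls_1$ the zero of $\Delta_1$ in $(-\infty,0]$. The proof shows that there is at most one of each. Set
\[
\gamma_0^-=\Lambda_0'(\ls_0)\le\gamma_0^+=\Lambda_0'(N\ls_0),\qquad
\gamma_1^-=\Lambda_1'(N\ls_1)\le\gamma_1^+=\Lambda_1'(\ls_1).
\]
These zeros need not exist, for instance when $r=0$. If the first is missing, we take $\ls_0=\gamma_0^\pm=+\infty$. If the second is missing, we take $\ls_1=\gamma_1^\pm=-\infty$.

\begin{theorem}
\label{thm-main}
Let Assumptions~\ref{ass-obs}--\ref{ass-net} hold. For every $\gamma\in(\gamma_0,\gamma_1)$ and every sensor $i$,
\begin{equation}
\label{eq-bounds}
\liminf_{k\to\infty}-\frac1k\log\alpha_i(k,\gamma)\ge B_0(\gamma),\qquad
\liminf_{k\to\infty}-\frac1k\log\beta_i(k,\gamma)\ge B_1(\gamma),
\end{equation}
where
\begin{align}
\label{eq-B0}
B_0(\gamma)&:=\max_{\lambda\in[0,1]}\{N\gamma\lambda-\Phi_0(\lambda)\}
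=\begin{cases}
NI_0(\gamma),&\gamma\le\gamma_0^-,\\
NI_0(\gamma_0^-)+N\ls_0(\gamma-\gamma_0^-),&\gamma_0^-<\gamma<\gamma_0^+,\\
I_0(\gamma)+|\log r|,&\gamma\ge\gamma_0^+,
\end{cases}\\
\label{eq-B1}
B_1(\gamma)&:=\max_{\lambda\in[-1,0]}\{N\gamma\lambda-\Phi_1(\lambda)\}
=\begin{cases}
I_1(\gamma)+|\log r|,&\gamma\le\gamma_1^-,\\
NI_1(\gamma_1^+)+N\ls_1(\gamma-\gamma_1^+),&\gamma_1^-<\gamma<\gamma_1^+,\\
NI_1(\gamma),&\gamma\ge\gamma_1^+.
\end{cases}
\end{align}
\end{theorem}

\begin{corollary}
\label{cor-main}
Let Assumptions~\ref{ass-obs}--\ref{ass-net} hold.
\begin{enumerate}
\item[(a)] For every $\gamma\in(\gamma_0,\gamma_1)$ and every sensor $i$,
\[
\liminf_{k\to\infty}-\frac1k\log P_{\mathrm e,i}(k,\gamma)\ge\min\{B_0(\gamma),B_1(\gamma)\}>0.
\]
Exactly one $\gamma^\star\in(\gamma_0,\gamma_1)$ satisfies $B_0(\gamma^\star)=B_1(\gamma^\star)$, and it maximizes this bound.
\item[(b)] Suppose that $|\log r|$ is at least
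\[
\mathrm{thr}(\Lambda_0,N):=\max\big\{\Lambda_0(N\lambda^\bullet),\ \Lambda_0(1-N(1-\lambda^\bullet))\big\}-N\Lambda_0(\lambda^\bullet).
\]
Then $\lim_{k\to\infty}-\frac1k\log P_{\mathrm e,i}(k,0)=N\Cind$ for every sensor $i$.
\item[(c)] If $\Lambda_0(\lambda)=\Lambda_0(1-\lambda)$ on $[0,1]$, then $\gamma^\star=0$ for every value of $r$.
\end{enumerate}
\end{corollary}

\mypar{Remark}
Since $r$ enters the proofs only through Lemma~\ref{lem-step}(c), it may be replaced throughout by any upper bound in $[r,1]$.

\subsection{Proofs of the main results}
\label{sub-proofs}

Fix $\lambda\ge0$ and take all expectations under $H_0$. For a probability vector $p$, define
\[
F(p)=\log\E\big[e^{N\lambda\,pL(1)}\big]=\sum_{j=1}^N\Lambda_0(N\lambda p_j),\qquad
G_k(p)=\E\big[e^{N\lambda k\,px(k)}\big],\qquad
M_k=\max_{i\in V}G_k(e_i).
\]
The following lemma is the core of the proof.

\begin{lemma}
\label{lem-growth}
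Put $c_S=r_S\,e^{F(u_S)}$. Then $\lim_{k\to\infty}M_k^{1/k}=\max_S c_S$.
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq-alg}, $(k+1)x(k+1)=W(k+1)\big(kx(k)+L(k+1)\big)$, and $W(k+1)$, $x(k)$, $L(k+1)$ are independent. Conditioning on $W(k+1)$ gives
\begin{equation}
\label{eq-rec}
G_{k+1}(p)=\E\big[e^{F(pW)}\,G_k(pW)\big],\qquad G_0=1.
\end{equation}
By H\"older's inequality, $F$ and $\log G_k$ are convex, so they are largest at corners of the simplex. Thus $F\le b:=\max_iF(e_i)$ and $G_k\le M_k$, and~\eqref{eq-rec} gives $M_k\le e^{kb}$.

Take $p=u_S$ in~\eqref{eq-rec}. By Lemma~\ref{lem-step}(a), the event that $W$ isolates $S$ contributes exactly $c_SG_k(u_S)$. Off this event, Lemma~\ref{lem-step}(b) and the convexity of $\log G_k$ give $G_k(u_SW)\le G_k(u_T)^\eta M_k^{1-\eta}$ for some $T\supsetneq S$. Hence
\begin{equation}
\label{eq-key}
c_S\,G_k(u_S)\ \le\ G_{k+1}(u_S)\ \le\ c_S\,G_k(u_S)+e^b\max_{T\supsetneq S}G_k(u_T)^\eta M_k^{1-\eta},
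\end{equation}
where the last term is absent for $S=V$. The left inequality gives $M_k\ge c_S^k$ for every $S$, which is one half of the claim.

For the other half, let $\rho=\limsup M_k^{1/k}$ and $\rho_S=\limsup G_k(u_S)^{1/k}$. We have $0<c_V\le\rho\le e^b$. Also $\rho_S\le\rho$ for all $S$, with equality for some singleton. \emph{Choose a largest set $S$ with $\rho_S=\rho$.} Every $T\supsetneq S$ then has $\rho_T^\eta\rho^{1-\eta}<\rho$. So the last term in~\eqref{eq-key} is at most $A\sigma^k$, for some constants $A$ and $\sigma\in(0,\rho)$. Iterating~\eqref{eq-key},
\[
G_k(u_S)\le c_S^k+Ak\max\{c_S,\sigma\}^{k-1}.
\]
Therefore $\rho=\rho_S\le\max\{c_S,\sigma\}$. Since $\sigma<\rho$, we conclude that $\rho\le c_S$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-main}]

\mypar{Probability of false alarm}
For $S=V$, we have $\log c_V=N\Lambda_0(\lambda)$. For $S\ne V$, we have $F(u_S)\le b=\Lambda_0(N\lambda)$ and $r_S\le r$, so $\log c_S\le\Lambda_0(N\lambda)-|\log r|$. By Lemma~\ref{lem-growth}, $\lim\frac1k\log M_k\le\Phi_0(\lambda)$. Markov's inequality gives
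\begin{equation}
\label{eq-markov}
\alpha_i(k,\gamma)\le e^{-Nk\lambda\gamma}M_k .
\end{equation}
Maximizing the resulting exponent over $\lambda\in[0,1]$ proves the first bound in~\eqref{eq-bounds}.

\mypar{Closed form}
The strictly concave function $h(\lambda)=\gamma\lambda-\Lambda_0(\lambda)$ attains its maximum $I_0(\gamma)>0$ at the point $\mu\in(0,1)$ where $\Lambda_0'(\mu)=\gamma$. The objective in~\eqref{eq-B0} is the smaller of
\[
Nh(\lambda),\ \text{which peaks at }\mu,\qquad\text{and}\qquad h(N\lambda)+|\log r|,\ \text{which peaks at }\mu/N.
\]
The first minus the second is $\Delta_0(\lambda)$. If $r>0$, then $\Delta_0(0)\le0$ and $\Delta_0'(\lambda)=N(\Lambda_0'(N\lambda)-\Lambda_0'(\lambda))>0$ for $\lambda>0$. If $r=0$, then $\Delta_0\equiv-\infty$. So $\Delta_0$ has at most one zero in $[0,\infty)$, and the objective equals the first function up to $\ls_0$ and the second one afterwards. There are three cases.
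\begin{itemize}
\item If $\gamma\le\gamma_0^-$, that is, $\mu\le\ls_0$, the objective reaches the peak of the first function, which is $NI_0(\gamma)$.
\item If $\gamma\ge\gamma_0^+$, that is, $\mu/N\ge\ls_0$, it reaches the peak of the second function, which is $I_0(\gamma)+|\log r|$.
\item Otherwise $\mu/N<\ls_0<\mu$, and the objective rises up to $\ls_0$ and then falls. Its maximum is $Nh(\ls_0)=NI_0(\gamma_0^-)+N\ls_0(\gamma-\gamma_0^-)$, because $I_0(\gamma_0^-)=\ls_0\gamma_0^--\Lambda_0(\ls_0)$.
\end{itemize}
This proves~\eqref{eq-B0}.

\mypar{Probability of miss}
Interchange the two hypotheses. This preserves the assumptions and replaces $x(k)$, $\Lambda_0(\lambda)$, $I_0(z)$, $\ls_0$, $\gamma_0^{\mp}$, $B_0(z)$ by $-x(k)$, $\Lambda_1(-\lambda)$, $I_1(-z)$, $-\ls_1$, $-\gamma_1^{\pm}$, $B_1(-z)$, respectively. A miss implies $-x_i(k)\ge-\gamma$. So the results just proved, applied at the threshold $-\gamma$, give~\eqref{eq-B1} and the second bound in~\eqref{eq-bounds}.
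\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor-main}]
(a) The lower bound follows from $P_{\mathrm e,i}\le\max\{\alpha_i,\beta_i\}$. Each case of~\eqref{eq-B0} is positive, so $B_0>0$ on $(\gamma_0,\gamma_1)$. The maximum defining $B_0$ is a continuous function of $\gamma$ on $[\gamma_0,\gamma_1]$. It vanishes at $\gamma_0$, because $\Phi_0(0)=0$ and $\Phi_0(\lambda)\ge N\Lambda_0(\lambda)\ge N\gamma_0\lambda$. Where it is positive, it is attained at some $\lambda>0$, so $B_0$ is strictly increasing. By symmetry, $B_1$ is continuous and strictly decreasing, with $B_1(\gamma_1)=0$. The two graphs therefore cross exactly once, and their minimum is largest at the crossing.

(b) Since $\Lambda_1(\lambda)=\Lambda_0(\lambda+1)$, the hypothesis says that $\Phi_0(\lambda^\bullet)=\Phi_1(\lambda^\bullet-1)=-N\Cind$. Hence $B_0(0)$ and $B_1(0)$ are both at least $N\Cind$, and (a) gives the lower bound. For the upper bound, condition on the matrices. The decision of sensor $i$ is then a test based on $k$ i.i.d.\ vectors of observations, each with LMGF $N\Lambda_0$. By Lemma~\ref{lem-chernoff}, its exponent is at most $N\Cind$.

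(c) By analyticity, the identity holds on all of $\mathbb R$. Then $\Lambda_1(-\lambda)=\Lambda_0(\lambda)$, so $B_1(0)=B_0(0)$.
\end{IEEEproof}

\section{Examples}
\label{sec-examples}

Lemma~\ref{lem-growth} shows that~\eqref{eq-bounds} remains true when $\Phi_l$, in the maxima defining $B_l$, is replaced by the function
\begin{equation}
\label{eq-Psi}
\Psi_l(\lambda)=\max_S\Big\{|S|\,\Lambda_l\Big(\frac{N\lambda}{|S|}\Big)+\log r_S\Big\}\ \le\ \Phi_l(\lambda).
\end{equation}
This section illustrates the gain.

\mypar{Gaussian distribution}
For a constant signal in Gaussian noise, $\Lambda_0(\lambda)=\Lambda_1(-\lambda)=4\Cind\lambda(\lambda-1)$. Hence
\[
\Psi_0(1/2)=\Psi_1(-1/2)=\max_S\big\{N\Cind\,(N/|S|-2)+\log r_S\big\}.
\]
As in Corollary~\ref{cor-main}(b), every sensor with $\gamma=0$ has the exponent $N\Cind$ provided that
\begin{equation}
\label{eq-gauss}
|\log r_S|\ge N\Cind\,(N/|S|-1)\qquad\text{for all }S.
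\end{equation}
By comparison, $\mathrm{thr}(\Lambda_0,N)=N(N-1)\Cind$, which is the right-hand side for $|S|=1$.

\mypar{Impact of the network topology}
Take two clusters of $N/2$ sensors, each connected by links that never fail. Join them by one link that fails with probability $f$. The only proper sets with $r_S>0$ are the two clusters, for which $r_S=f$. So~\eqref{eq-gauss} reads $|\log f|\ge N\Cind$. Since $r\ge f$, the condition of Corollary~\ref{cor-main}(b) requires $|\log f|\ge N(N-1)\Cind$, which is larger by the factor $N-1$.

\section{Non-identically distributed observations}
\label{sec-nonid}

The same proof gives Theorem~10 and Corollary~11 of~\cite{source}. Keep the observations independent over sensors and i.i.d.\ in time, but let sensor $j$ have its own pair of distinct, mutually absolutely continuous laws. Let $L_j(t)$ be the corresponding log-likelihood ratio and $\Lambda_{j,l}$ its LMGF under $H_l$, assumed finite on $\mathbb R$. Put
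\[
\overline\gamma_l=\frac1N\sum_{j}\Lambda_{j,l}'(0),\qquad
\Phi_l(\lambda)=\max\Big\{\sum_j\Lambda_{j,l}(\lambda),\ \max_j\Lambda_{j,l}(N\lambda)-|\log r|\Big\},
\]
and define $B_0,B_1$ by the maxima in~\eqref{eq-B0} and~\eqref{eq-B1}. Let $\lambda^\bullet\in(0,1)$ minimize $\sum_j\Lambda_{j,0}$, and let $C_{\mathrm{tot}}=-\sum_j\Lambda_{j,0}(\lambda^\bullet)$.

\begin{theorem}
\label{thm-nonid}
In this model, let Assumption~\ref{ass-net} hold and let $|\log r|>0$. Then the bounds~\eqref{eq-bounds} and Corollary~\ref{cor-main}(a) hold with $(\overline\gamma_0,\overline\gamma_1)$ in place of $(\gamma_0,\gamma_1)$. If, moreover,
\[
|\log r|\ge C_{\mathrm{tot}}+\max_j\max\big\{\Lambda_{j,0}(N\lambda^\bullet),\ \Lambda_{j,0}(1-N(1-\lambda^\bullet))\big\},
\]
then $\lim_{k\to\infty}-\frac1k\log P_{\mathrm e,i}(k,0)=C_{\mathrm{tot}}$ for every sensor $i$.
\end{theorem}

\begin{IEEEproof}
The proof of Lemma~\ref{lem-growth} uses only that the vectors $L(t)$ are i.i.d.\ and that $F$ is finite. Now $F(p)=\sum_j\Lambda_{j,0}(N\lambda p_j)$, so $F(u_V)=\sum_j\Lambda_{j,0}(\lambda)$ and $b=\max_j\Lambda_{j,0}(N\lambda)$. Thus~\eqref{eq-markov} and the interchange of hypotheses give~\eqref{eq-bounds} as before.

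Since $|\log r|>0$, we have $\Phi_0=\sum_j\Lambda_{j,0}$ near $0$. The objective defining $B_0(\gamma)$ therefore vanishes at $\lambda=0$ and has slope $N(\gamma-\overline\gamma_0)>0$ there. So $B_0(\gamma)>0$, and likewise $B_1(\gamma)>0$. With this positivity in hand, the proofs of Corollary~\ref{cor-main}(a) and (b) apply with $\sum_j\Lambda_{j,0}$, $\overline\gamma_l$, and $C_{\mathrm{tot}}$ in place of $N\Lambda_0$, $\gamma_l$, and $N\Cind$.
\end{IEEEproof}

\section{Conclusion}
\label{sec-conclusion}

We derived the error exponent bounds of~\cite{source} from the one-step inequality~\eqref{eq-key}, applied to a single extremal set of sensors. The proof needs no upper estimate on products of random matrices. It also identifies the exact growth rate of the largest of the sensors' moment generating functions, which leads to the sharper bounds based on~\eqref{eq-Psi}. We do not claim that these sharper bounds equal the error exponents of each individual sensor.

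\end{document}
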